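# Universal fragmentation of the range of weakly biased random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sites visited by a one-dimensional lattice random walk with bounded jumps are studied in the limit of small drift. We derive the length distribution of the fragments of visited sites for an arbitrary jump law, uniformly in the length and in the drift. Up to power-law corrections, it is given by one function, built on the roots of a digamma equation, in which the jump law enters only through a length scale and one constant. The critical exponents are always $\tau=\gamma=1$ and $d_f=0$, with logarithmic corrections of universal amplitude. The step-dependent exponents reported from simulations are therefore effective ones.

---

The territory explored by a random walk (RW) is one of its classical observables [1]. It governs trapping, reaction and search processes, and its mean size is known for many lattices and jump laws. Much less is known about its internal arrangement. Even on a line, a walker that can leap over sites leaves holes behind, and these break the visited set into fragments.

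Anteneodo and Morgado [2] examined this fragmentation for a walker that moves $l^+$ sites to the right with probability $p$, and $l^-$ sites to the left otherwise. The drift vanishes at $p_c=l^-/(l^++l^-)$. From simulations at small $\Delta=p-p_c$, they inferred a length distribution $\ell^{-\tau}$, a mean length $\Delta^{-\gamma}$, and a fractal dimension $d_f$ of the holes. They obtained $(\tau,\gamma,d_f)\approx(1.15,1.15,0.15)$ for $(l^+,l^-)=(2,1)$ and $(1.4,1.5,0.4)$ for $(5,3)$, and concluded that the exponents depend on the steps.

Ramola [3] then showed that, for $(2,1)$ at the critical point, the length distribution decays as $3/(\ell\ln^2\ell)$. He also computed the two-hole function of that walk away from criticality, and noted that steps $(l^+,1)$ can be treated likewise. His method rests on the independence of successive fragments, which is lost when the walker can leap over a hole in both directions. Related studies concern the number of skipped points and cutpoints of inhomogeneous walks [4], the gaps in the range of centred walks [5], and the inversion of scalar renewal equations [6]. To our knowledge, neither the case $l^\pm>1$ nor the scaling form near the critical point has been derived, even for $(2,1)$ in the latter case.

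Here we solve both problems for every RW with bounded jumps. We label each hole by the sequence of jumps that pass over it, which restores a renewal structure at the level of operators, in the sense of Refs. [7]. We then show that only a rank-one part of the renewal operator is singular.

Let $J(z)$ be the probability of a jump $z$. The allowed jumps form a fixed set of integers in $[-r,r]$, with greatest common divisor 1. This set contains a negative integer and an integer larger than 1 (without the latter, no site is skipped). Fix a law $J_c$ that is positive on this set, with mean zero and variance $v$. We let $J\to J_c$ with drift $\mu>0$; negative drifts follow by reflection. The distance to criticality is measured by the positive root $\theta$ of

$$\sum_z J(z)e^{-\theta z}=1,\qquad \theta\simeq 2\mu/v,\qquad L\equiv\ln(1/\theta).$$

This covers all the fragmented phases of Ref. [2], for which $\theta\simeq2(l^++l^-)|\Delta|/(l^+l^-)$. Throughout, $J$ is close enough to $J_c$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $J_c$.

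We look far ahead of the starting point, or equivalently start the walker infinitely far to the left. Let $f_u$ be the probability that a given site is a hole, and $q_m$ the probability that $0$ and $m$ are consecutive holes. The number per site of fragments of length $\ell$ is $n_\ell=q_{\ell+1}$, and the mean length is $\langle\ell\rangle=\sum\ell^2n_\ell/\sum\ell n_\ell$.

With $\psi$ the digamma function, let $\xi_k$ be the root of $\psi(-\xi)=\Lambda$ in $(k,k+1)$, and define

$$\Phi_\Lambda(t)=\sum_{k\ge0}\frac{e^{-\xi_kt}}{\psi'(-\xi_k)} .$$

**Our main result** is that there is a number $\Lambda=\Lambda(J)$ such that, for *all* $m\ge2$,

$$q_m=\theta^2\,\Phi_\Lambda(\theta m)\left[1+O\!\left(m_*^{-1/2}\ln^2m_*\right)\right],\qquad m_*=\min(m,1/\theta). \tag{1}$$

Moreover, $\Lambda=L+\kappa+o(1)$ as $J\to J_c$, with a constant $\kappa$ determined by $J_c$.

Three consequences will be derived. With $\lambda=1/(\theta\xi_0)$ and $\gamma_E$ Euler's constant,

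$$q_m=\frac{\theta^2\,e^{-m/\lambda}}{(1-e^{-\theta m})\ln^2m_*}\left[1+O\!\left(\frac1{\ln m_*}\right)\right], \tag{2}$$

$$\lambda=\frac{\Lambda+\gamma_E+O(1/L)}{\theta},\qquad \langle\ell\rangle=\frac{2\,[\Lambda+\gamma_E+O(\theta^{3/4})]}{\theta}. \tag{3}$$

The probability $P_b$ that a box of $b\ge2$ sites contains a hole is

$$P_b=\frac{L}{\ln b_*}\,(1-e^{-b/\lambda})\left[1+O\!\left(\frac1{\ln b_*}\right)\right],\qquad b_*=\min(b,1/\theta). \tag{4}$$

The derivation starts from the Green functions $G_+$, $G_-$ and $G_j$ of the RW killed on leaving $(0,\infty)$, $(-\infty,0)$ and $(0,j)$, respectively. They count mean numbers of visits, time zero included. Let $h(z)$ be the probability of staying positive forever, starting from $z\ge1$. We reserve $x,x'$ for sites in $[1,r]$ and $y,y'$ for sites in $[-r,-1]$, and set

$$\epsilon_j=\frac{\theta}{e^{\theta j}-1},\qquad \frac{e^{-\theta j}}{j}\le\epsilon_j\le\frac1j .$$

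Three elementary facts are needed.

i) A fixed path leads from $x$ to $x'$ within $(0,\infty)$: climb by positive jumps, adjust the position far from the origin, and descend by negative jumps. Also, a walker at $x'$ is killed without returning to $x'$ with probability at least $c$. The same holds on the negative side, so $G_+(x,x')$ and $G_-(y,y')$ lie in $[c,C]$.

ii) If $X_n$ is the position, $e^{-\theta X_n}$ is a martingale. Optional stopping, with overshoots smaller than $r$, gives

$$1-e^{-\theta z}\le h(z)\le1-e^{-\theta(z+r)}, \tag{5}$$

so that $c\theta\le h(x)\le C\theta$. It also shows that, for $j>2r$, a walker at $j+y$ reaches $(-\infty,r]$ before $[j,\infty)$ with probability at most $(e^{2\theta r}-1)/(e^{\theta j}-1)\le C\epsilon_j$.

iii) Take a large fixed multiple $n$ of the largest jump. From any site of $[0,r)$, a fixed path goes to $0$ and then enters $[n,\infty)$ exactly at $n$. The overshoots at levels spaced by $n$ therefore form a Markov chain in which every state leads to overshoot zero with probability at least $c$. By coupling, the entrance law into a half-line converges exponentially fast as the starting point recedes, uniformly for $\mu\ge0$. This defines the translation-invariant limit used above. It also gives $G_-(z,y)=\alpha(y)+O(e^{-c|z|})$ as $z\to-\infty$, with $c\le\alpha(y)\le C$.

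From these facts we obtain, for $j>2r$,

$$\begin{aligned}
&0\le G_+(x,x')-G_j(x,x')\le C\epsilon_j,\\
&0\le G_-(y,y')-G_j(j+y,j+y')\le C\epsilon_j,\\
&G_j(j+y,x)\le C\epsilon_j,\\
&G_j(x,j+y)=\frac{h(x)\alpha(y)}{1-e^{-\theta j}}\,[1+O(\epsilon_j)].
\end{aligned}\tag{6}$$

The second and third lines follow at once from i) and ii). For the other two, let $Q$ be the probability of leaving $(0,j)$ on the right, starting from $x$. The Markov property at the exit time and Eq. (5) give

$$Q=\frac{h(x)}{1-e^{-\theta j}}\,[1+O(\epsilon_j)].$$

After such an exit, a return to $[1,r]$ has probability at most $Ce^{-\theta j}$, which proves the first line.

For the last line, kill the walker only on $[j,\infty)$. By iii), its mean number of visits to $j+y$ is $\alpha(y)+O(e^{-cj})$ from any site $z\le r$. Subtracting the visits made after a left exit gives $G_j(x,j+y)=\alpha(y)Q+O(e^{-cj})$. The error is absorbed, because $h(x)/(1-e^{-\theta j})\ge c/j$ and $je^{-cj}\le C\epsilon_j$.

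Now suppose that $0$ is a hole. The walker leaps over it $2k+1$ times, alternately rightwards and leftwards. We call *word* the ordered list $w$ of these jumps $a_i\to b_i$, $0\le i\le 2k$, with positions measured from the hole. Cutting the path at these jumps shows that a hole with word $w$ has probability

$$\pi(w)=\alpha(a_0)\prod_{i=0}^{2k}J(b_i-a_i)\prod_{i=1}^{2k}G_\pm(b_{i-1},a_i)\;h(b_{2k}), \tag{7}$$

where the sign is that of $a_i$. Given the word, the pieces of the path are independent.

After each rightward leap, i) shows that the walker lands on $0$ before any leftward leap with probability at least $c$. Hence the words with a given $k$ have total weight at most $C\theta(1-c)^k$, for any negative starting point. A single leap from $-1$ already has weight at least $c\theta$. Therefore

$$c\le A\equiv f_u/\theta\le C,$$

and $k$ has a uniformly exponential tail under the probability $\hat\pi=\pi/f_u$.

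Next, write the probability that $0$ and $j>2r$ are holes, with words $w$ and $w'$, as $\pi(w)\pi(w')\rho_j(w,w')$. Cut the path at the jumps of both words. The jumps, and the pieces outside $(0,j)$, have the same weights as in $\pi(w)\pi(w')$. The interval $(0,j)$ is traversed $t+1$ times rightwards and $t$ times leftwards, for some $t\ge0$.

For $t=0$, the $k$ factors $G_+$ of $w$, the $k'$ factors $G_-$ of $w'$, and the product of $h$ (from $w$) and $\alpha$ (from $w'$) are replaced by the corresponding $G_j$. By Eqs. (6), the contribution to $(1-e^{-\theta j})\rho_j$ is $1+O[(1+k+k')\epsilon_j]$.

For $t\ge1$, we choose which $t$ of the first $k$ rightward jumps of $w$, and which $t$ of the $k'$ leftward jumps of $w'$, begin a traversal. This choice fixes the time order of all the jumps. By Eqs. (6) and i), each choice contributes at most $C(C\epsilon_j)^t$. Since $\sum_{t\ge1}\binom kt\binom{k'}t\eta^t\le\eta kk'(1+\sqrt\eta)^{k+k'}$, we find

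$$\left|(1-e^{-\theta j})\rho_j(w,w')-1\right|\le C\epsilon_j(1+k)(1+k')\left(1+Cj^{-1/2}\right)^{k+k'}. \tag{8}$$

For $j$ beyond a constant $j_0$, the right-hand side has norm $O(\epsilon_j)$ in $L^2(\hat\pi\otimes\hat\pi)$.

We can now introduce generating functions. Given a hole with word $w$ at $0$, let $U_j(w,w')$ be the probability of a hole with word $w'$ at $j$. Let $F_j(w,w')$ be the probability that, in addition, it is the next hole.

The word of a hole and the pieces on one side of it determine all the holes and words on that side. The conditional independence of the pieces then gives $U_j=\sum_{i=1}^jF_iU_{j-i}$, with $U_0=I$.

We regard these kernels as operators on $L^2(\hat\pi)$. Both $U_j$ and $\sum_jF_j$ have row sums at most 1. By translation invariance, and because a hole has at most one predecessor, they also send $\hat\pi$ to measures bounded by $\hat\pi$. By Jensen's inequality they are contractions. Thus, for $\operatorname{Re}s>0$,

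$$U(s)=\sum_{j\ge0}U_je^{-sj}\quad\text{has inverse}\quad T(s)=I-\sum_{j\ge1}F_je^{-sj},\qquad\|T(s)\|\le2 .$$

In particular, adding to $U(s)$ an operator of norm $\eta\le1/4$ leaves it invertible. The new inverse has norm at most 4 and lies within $8\eta$ of $T(s)$. The quantity we seek is the scalar product

$$N(s)\equiv A\,(\mathbf 1,T(s)\mathbf 1)=\frac1\theta\Big(f_u-\sum_{m\ge1}q_me^{-sm}\Big),$$

where $\mathbf 1$ is the constant function.

Let $\Pi$ be the projector on $\mathbf 1$, and write $U_j=f_u\Pi/(1-e^{-\theta j})+R_j$ for $j\ge1$. Equation (8) gives

$$\|R_j\|\le C\,\frac{\theta\,\epsilon_j}{1-e^{-\theta j}}\le Cj^{-2}e^{-3\theta j/4} \tag{9}$$

in Hilbert–Schmidt norm for $j\ge j_0$. For the remaining $j$, the bound holds trivially in operator norm. Hence

$$U(s)=A\,g(s)\,\Pi+B(s),\qquad g(s)=\sum_{k\ge0}\frac{\theta}{e^{s+k\theta}-1},\qquad B(s)=I+\sum_{j\ge1}R_je^{-sj}.$$

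We work in the rectangle $\Sigma$ given by $-\theta/2\le\operatorname{Re}s\le1$ and $|\operatorname{Im}s|\le\pi$. There, by Eq. (9), $B$ is analytic and bounded, and

$$\|B(s)-B(s')\|\le C|s-s'|^{3/4}.$$

The singular part is a digamma function. Indeed, $d(s)=g(s)+\psi(s/\theta)$ satisfies

$$d'(s)=-\theta\sum_{k\ge0}\chi(s+k\theta),\qquad \chi(z)=\frac{1}{4\sinh^2(z/2)}-\frac1{z^2}.$$

In the relevant half-strip, $\chi$ is analytic and $\chi,\chi'=O[(1+|z|)^{-2}]$. So $d'$ and $d''$ are bounded on $\Sigma$, and evaluation at $s=1$ gives $d=L+O(1)$. We shall also use the standard bounds

$$\psi(u)=\ln|u|+O(1),\quad\psi'(u)=O(|u|^{-1}),\quad\psi''(u)=O(|u|^{-2}), \tag{10}$$

valid for $\operatorname{Re}u\ge-1/2$ and $|u|\ge1/4$.

Near $s=0$ the problem becomes scalar. Take a small real $s_0\ge\theta$. The function $T(s_0)\mathbf 1$ has values in $[0,1]$, so

$$1\le\|U(s_0)\|^2\,\|T(s_0)\mathbf 1\|^2\le\|U(s_0)\|^2\,N(s_0)/A .$$

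Since $\|U(s_0)\|\le C\ln(1/s_0)$, we get $N(s_0)\ge c/\ln^2(1/s_0)$.

For $s\in\Sigma$ with $|s|\le s_0$, define

$$V(s)=U(s_0)+B(s)-B(s_0),\qquad \nu(s)=A\,(\mathbf 1,V(s)^{-1}\mathbf 1).$$

Then $\|V^{-1}\|\le4$ and $\nu(s)=N(s_0)+O(s_0^{3/4})$. We fix $s_0$, independently of $\theta$, so small that $|\nu|\ge N(s_0)/2$.

For $\operatorname{Re}s>0$ we have $V^{-1}-T=A[g(s)-g(s_0)]V^{-1}\Pi T$. Taking the matrix element in $\mathbf 1$ yields $1/N=1/\nu+g(s)-g(s_0)$, that is,

$$\frac1{N(s)}=\Lambda_0-\psi(s/\theta)+E(s). \tag{11}$$

Here $\Lambda_0=1/\nu(0)+d(0)-g(s_0)=L+O(1)$, and $E(s)$ is the increment of $1/\nu+d$ from $0$ to $s$. Consequently,

$$|E|\le C|s|^{3/4},\qquad|E'|\le C(1+\|B'\|),\qquad|E''|\le C(1+\|B'\|^2+\|B''\|). \tag{12}$$

Equation (11) continues $N$ meromorphically to $\{s\in\Sigma:|s|\le s_0\}$.

To locate its poles in $\Sigma$, fix a small enough constant $s_1<s_0$ and distinguish three regions.

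For $\theta/4\le|s|\le s_1$, the right-hand side of Eq. (11) is $\ln(1/|s|)+O(1)$. Its modulus exceeds 2, so $N$ is bounded.

For $|s|\ge s_1$ and $\operatorname{Re}s\le0$, we have $\|U(s)-U(s+\theta)\|\le C\theta^{3/4}$. Thus $T$ continues analytically, with $\|T\|\le4$ throughout $|s|\ge s_1$.

For $u=s/\theta$ with $|u|\le1/4$, the identity $\psi(u)=\psi(1+u)-1/u$ gives $u/N=1+u[\Lambda_0+O(1)]$. By Rouché's theorem there is exactly one pole. It is simple and, by conjugation symmetry, real, at $u_0=-1/[L+O(1)]$.

We *define* $\Lambda=\psi(u_0)$. Then $u_0=-\xi_0$ and $\Lambda=\Lambda_0+O(\theta^{3/4})$. The relation $1/\xi_0=\Lambda-\psi(1-\xi_0)$ gives the first of Eqs. (3).

Before inverting the transform, let us estimate $\Phi_\Lambda$. Put $d_k=\Lambda-\psi(1+\xi_k)$. The reflection formula for $\psi$ gives

$$\pi\cot\pi\xi_k=d_k,\qquad\psi'(-\xi_k)=d_k^2+\pi^2-\psi'(1+\xi_k)\in[d_k^2+8,\,d_k^2+10].$$

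Since $d_k$ decreases, $\eta_k=\xi_k-k-\xi_0$ lies in $[0,1)$. Moreover, $\eta_0=0$, and $\eta_k\le1/d_k$ whenever $d_k>0$.

Let $t=\theta m$, and let $K$ take the value $k\ge0$ with probability $(1-e^{-t})e^{-kt}$. Then

$$(1-e^{-t})\,e^{\xi_0t}\,\Phi_\Lambda(t)=\mathbb E\left[e^{-\eta_Kt}/\psi'(-\xi_K)\right].$$

With $Y=\ln m_*$ and $Z=\ln[(K+1)\theta m_*]$, we have $d_K=Y-Z+O(1)$. The geometric law gives $\mathbb P(|Z|>z)\le3e^{-z}$ and $\mathbb E[Kt]\le1$.

For large $Y$, the event $|Z|>Y/2$ contributes $O(e^{-Y/2})$ to the average. Outside it, the averaged quantity is $Y^{-2}[1+O((1+|Z|+Kt)/Y)]$. For bounded $Y$, we have $t\le1$ and the average lies between positive constants. Hence $\theta^2\Phi_\Lambda(\theta m)$ equals the right-hand side of Eq. (2), and

$$\theta^2\Phi_\Lambda(\theta m)\ge\frac{c\,\theta\,e^{-m/\lambda}}{m_*\ln^2m_*}. \tag{13}$$

For bounded $m$, Eq. (1) already follows from Eq. (13) and $q_m\le f_u\le C\theta$.

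Assume then that $m\ge2/s_1$. Let $\Gamma$ be the line $\operatorname{Re}s=1/m$ if $m\le1/\theta$, and the line $\operatorname{Re}s=-\theta/2$ otherwise. Denote by $\Gamma_0$ its part with $|\operatorname{Im}s|\le\pi$. Cauchy's formula, the $2\pi i$-periodicity of $N$, and two integrations by parts give

$$q_m=\mathcal R_m-\frac{\theta}{2\pi i\,m^2}\int_{\Gamma_0}N''(s)\,e^{sm}\,ds. \tag{14}$$

For $m\le1/\theta$, $\mathcal R_m=0$. Otherwise it is the pole contribution

$$\mathcal R_m=\frac{\theta^2e^{-m/\lambda}}{\psi'(-\xi_0)-\theta E'(-\theta\xi_0)} .$$

At the pole, Eq. (9) gives $\|B'\|\le CL$, while $\psi'(-\xi_0)\ge cL^2$. So $\mathcal R_m$ is the $k=0$ term of $\theta^2\Phi_\Lambda(\theta m)$, up to a relative error $O(\theta)$.

We compare $N$ with $M(s)=1/[\Lambda-\psi(s/\theta)]$. The function $1/[\Lambda-\psi(u)]$ is meromorphic, real on the real axis, and maps the upper half-plane into itself. By Chebotarev's theorem [8], any such function is a linear function plus a convergent series $\sum_a c_a[(a-u)^{-1}-a/(1+a^2)]$ over its poles $a$, which are real and simple. Here $c_a>0$ and $\sum_a c_a/(1+a^2)<\infty$.

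In our case $c_a=1/\psi'(a)$. The poles are the points $-\xi_k$ and one positive point, which exceeds $s_1/\theta$ by Eq. (10). We differentiate the series twice and integrate term by term. Only the poles to the left of $\Gamma$ contribute, and

$$-\frac{\theta}{2\pi i\,m^2}\int_\Gamma M''(s)\,e^{sm}\,ds=\theta^2\sum_{k\ge k_0}\frac{e^{-\xi_k\theta m}}{\psi'(-\xi_k)}, \tag{15}$$

with $k_0=0$ for $m\le1/\theta$ and $k_0=1$ otherwise.

It remains to bound the difference between the integrals in Eqs. (14) and (15). On $\Gamma$ we have $|s|\ge1/(2m_*)$ and $\|R_je^{-sj}\|\le Cj^{-2}e^{-j/(4m_*)}$. Direct summation for $B'$, and the Cauchy–Schwarz inequality with Parseval's identity in Hilbert–Schmidt norm for $B''$, give

$$\|B'\|\le C\ln m_*,\qquad\int_{\Gamma_0}\|B''\|\,|ds|\le C+C\Big(\sum_je^{-j/(2m_*)}\Big)^{1/2}\le Cm_*^{1/2}.$$

Where $|s|\le s_1$, both $N$ and $M$ are bounded, and $1/N-1/M=E+\Lambda_0-\Lambda=O(|s|^{3/4})$. Differentiating twice and using Eqs. (10) and (12),

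$$|N''-M''|\le C\left(|s|^{-5/4}+|s|^{-1}\ln m_*+\ln^2m_*+\|B''\|\right).$$

Where $|s|>s_1$, the identity $T''=2TU'TU'T-TU''T$ gives $|N''|\le C(\ln^2m_*+\|B''\|)$ on $\Gamma_0$. In the same range of $|s|$, on all of $\Gamma$, the argument of $s$ satisfies $\pi/3\le|\arg s|\le2\pi/3$. Hence $|\operatorname{Im}\psi(s/\theta)|\ge1/2$, and $|M''|\le C|s|^{-2}$.

All these bounds integrate to $O(m_*^{1/2})$. The integral terms of Eqs. (14) and (15) thus differ by at most $C\theta m_*^{-3/2}e^{-\theta m/2}$. Division by Eq. (13) proves Eq. (1), and with it Eq. (2).

We next show that $\Lambda-L$ has a limit. Take a nonempty set $\Omega\subset[0,m]$, and let $Q_n$ be the probability of avoiding it until the first entrance into $[n,\infty)$, with $n\gg m$. This probability is continuous in $J$ at $J_c$. Indeed, iii) reduces the question to a fixed starting point, where $Q_n$ and $1-Q_n$ are both sums of nonnegative polynomials in $J$, hence both lower semicontinuous.

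From the entrance point $z$, the probability of avoiding $\Omega$ forever lies between $h(z-m)$ and $h(z)+C\theta$. The upper bound follows by avoiding only one site of $\Omega$ and using the estimate after Eq. (7). By Eq. (5), all limit points of $\mathbb P(\Omega\text{ consists of holes})/\theta$ equal $Q_n(J_c)[n+O(m+1)]$. They are bounded by $C$, so letting $n\to\infty$ shows that they coincide.

Thus $A$ tends to a constant $A_c>0$. By inclusion–exclusion every $q_m/\theta$ converges, and so $N(s)$ tends to a limit $N_c(s)$ for $s>0$. For fixed small $s$, Eq. (11) reads

$$\Lambda_0-L=1/N(s)+\ln s+O(s^{3/4})+o(1).$$

Letting first $J\to J_c$ and then $s\to0$, we obtain

$$\Lambda-L\to\kappa=\lim_{s\to0^+}\left[1/N_c(s)+\ln s\right]. \tag{16}$$

The mean length follows by expanding Eq. (11) at the origin:

$$N(s)=s/\theta-(\Lambda_0+\gamma_E)(s/\theta)^2+\cdots .$$

This gives $\sum q_m=f_u$, $\sum mq_m=1$ and $\sum m^2q_m=2(\Lambda_0+\gamma_E)/\theta$. Setting $\ell=m-1$ yields the second of Eqs. (3). So $\gamma=1$ with a logarithmic factor, and $\langle\ell\rangle/\lambda\to2$, a ratio that was observed in Ref. [2].

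These results can be set against one-dimensional percolation. Equation (2) has two limiting forms,

$$n_\ell\simeq\frac{\theta}{\ell\ln^2\ell}\quad(1\ll\ell\ll1/\theta),\qquad n_\ell\simeq\frac{e^{-\ell/\lambda}}{\lambda^2}\quad(\ell\gg1/\theta).$$

The first gives $\tau=1$. For $(2,1)$, where $f_u\simeq\Delta$ [2] and $\theta\simeq3\Delta$, division by $f_u$ recovers Ramola's law.

The second is the percolation formula for a vacancy density $1/\lambda$. The true density of holes exceeds $1/\lambda$ by the diverging factor $A_cL$, because holes come in groups. Summing Eq. (8) over the words shows that their pair correlation is $f_u^2[1+O(\epsilon_j)]/(1-e^{-\theta j})$, which relaxes over the length $1/\theta$. The problem therefore has two diverging lengths, $1/\theta$ and $\lambda\simeq L/\theta$, whereas the scaling ansatz of Ref. [2] has only one.

We turn to box counting. Decomposing on the last hole in the box gives $P_b=\sum_{j<b}\bar q_j$, where $\bar q_j=\sum_{m>j}q_m$ and $j\ge0$.

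For $j\ge1/\theta$, summation of Eq. (2) gives $\bar q_j=(\theta/L)e^{-j/\lambda}[1+O(1/L)]$. For $2\le j<1/\theta$, the terms with $m\le1/\theta$ add up to $\theta/\ln j-\theta/L+O(\theta/\ln^2j)$, so that $\bar q_j=(\theta/\ln j)[1+O(1/\ln j)]$. A further sum over $j$ proves Eq. (4).

For $1\ll b\le1/\theta$, the mean number of occupied boxes per site is thus $P_b/b\simeq\theta/\ln b$. It decays more slowly than any power of $b$, so $d_f=0$.

To summarize, we have obtained the fragment distribution of every weakly biased RW with bounded jumps, from the lattice scale to the far exponential tail. The exponents and the leading amplitudes are the same for all walks, including $(5,3)$ on both sides of its critical point. Once lengths are measured in units of $1/\theta$, the jump law survives in the scaling function only through the additive constant $\kappa$.

The case $(2,1)$ illustrates how such a constant produces effective exponents. There is a single word, so $1/N=U/A$, with $A_c=1/3$. The critical two-hole function of Ref. [3] is, in our notation,

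$$U_j=\frac{1+(3j-1)(-1/2)^j}{3j+1-(-1/2)^j},\qquad j\ge1 .$$

Equation (16) gives $\kappa=3+\sum_{j\ge1}(3U_j-1/j)\approx2.18$, and hence $\lambda\approx[\ln(1/\Delta)+1.66]/(3\Delta)$. Between $\Delta=10^{-1}$ and $10^{-4}$, the range simulated in Ref. [2], this asymptotic expression has a mean log-log slope close to $-1.15$, matching the reported exponent. We have not evaluated $\kappa$ for $(5,3)$.

Finally, the equation $\psi(-\xi)=\Lambda$ also gives the levels of a planar harmonic oscillator with a point interaction [9]. This suggests an interpretation, which the derivation did not use. By the Ray–Knight theory [10], the occupation profile of a drifting Brownian motion is the squared radius of a planar Ornstein–Uhlenbeck process. Holes can occur only where that process comes close to the origin, and $\kappa$ plays the role of the logarithm of a scattering length. Whether Eq. (1) extends to unbounded jumps with exponential tails remains open.
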